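\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Power Semigroups of Periodic Groups]{Power Semigroups of Periodic
Groups: Commutative Subsemigroups and the Failure of Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonempty subsets of a group form a semigroup under setwise multiplication.
We determine exactly which commutative semigroups embed in this semigroup when
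the group is periodic. They are those in which every element $x$ admits an
integer $n\geq 1$ such that $axb=a$ always implies $ax^n=a$. The group can then
be chosen abelian, and we determine which restrictions may be placed on the
orders of its elements. In particular, every periodic commutative semigroup
embeds in the power semigroup of a periodic abelian group. We also construct a
locally finite semigroup which embeds in the power semigroup of no periodic
group, although each of its finitely generated subsemigroups embeds in the
power semigroup of a finite group. These results settle two problems of
Bershadsky and Kublanovsky, and the commutative case of a third.
\end{abstract}

\maketitle

\section{Introduction}

Multiplication of subsets of a group is a very flexible operation.
Trnkov\'a \cite{trnkova} showed that every commutative semigroup can be
represented faithfully by subsets of an abelian group, and Bershadsky showed
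that every semigroup can be represented faithfully by subsets of a free group
(see \cite[\S 5]{notebook}). Elements of infinite order are essential to both
theorems. If $g$ has finite order, then a set $A$ with $Ag\subseteq A$ must
satisfy $Ag=A$, and this restricts the semigroups that can occur. One is led to
the following question:
\begin{center}
\emph{Which semigroups can be represented by subsets of a periodic group?}
\end{center}

Write $\PP(G)$ for the semigroup of nonempty subsets of a group $G$. In
\emph{The Lyapin's notebook} \cite{notebook}, Bershadsky and Kublanovsky pose
the following problems.
\begin{itemize}
\item Problem 5.3 asks whether every periodic commutative semigroup embeds in
  $\PP(G)$ for some periodic abelian group $G$.
\item Problem 5.4 asks whether embeddability in the power semigroup of a
  periodic group is a \emph{local} property, that is, whether a semigroup has
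  it as soon as all its finitely generated subsemigroups do.
\item Problem 5.5 asks for general criteria for such embeddability.
\end{itemize}

We answer the first question positively (Corollary~\ref{cor:periodic}) and the
second negatively (Theorem~\ref{th:nonlocal}). We solve the third problem for
commutative semigroups, periodic or not (Theorem~\ref{th:criterion}). We do not
obtain a criterion for arbitrary semigroups.

The idea behind the criterion is simple. A nonempty subset $X$ of a periodic
group has a power $X^n$ that contains the identity, so multiplication by $X^n$
can only enlarge a set. A semigroup of subsets therefore carries a partial
order in which some power of each element acts increasingly. We prove that, for
commutative semigroups, the existence of such an order is also sufficient
(\secref{sub:representation}), and that it can be recognised from the
multiplication alone (\secref{sub:criterion}). The integer $n$ has to work for
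all sets at once, and this uniformity is invisible in finitely generated
subsemigroups (\secref{sec:local}).

\subsection*{Related Work}
The closest earlier results are those of Bershadsky and Kublanovsky that are
recorded in \cite[\S 5]{notebook}. They showed that some semigroups embed in
the power semigroup of no periodic group, and that a completely regular
semigroup has such an embedding exactly when it is inverse and periodic. They
also answered Problem 5.3 positively for regular commutative semigroups and for
certain finite non-regular ones. Our criterion needs neither regularity nor
finiteness.

Theorem~\ref{th:criterion} is the counterpart for periodic groups of
Trnkov\'a's theorem \cite{trnkova}, which involves no condition on the
semigroup. Its proof uses two standard devices. We describe a representation by
a submonoid of a direct product, as one does for relational morphisms
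\cite{pin}, and we adjoin missing factors freely along a chain of extensions.
What has to be checked is that the new factors can be given finite order
without disturbing the earlier stages. Apart from Dickson's lemma, which is used
in Proposition~\ref{prop:fg}, the arguments are self-contained.

\section{Background}
\label{sec:background}

We fix the terminology for semigroups and record two elementary facts about
subsets of periodic groups.

\subsection{Semigroups and Ordered Monoids}

For a semigroup $S$, we write $S^1$ for the monoid obtained by adjoining a
\emph{new} identity, even if $S$ already has one. Thus $S$ is an ideal of
$S^1$. An element $x$ is \emph{periodic} if $x^{m+r}=x^m$ for some $m,r\geq 1$,
and the least such $r$ is its \emph{period}. For large $m$, the elements
$x^m,\dots,x^{m+r-1}$ then form a cyclic group of order $r$. A semigroup is
\emph{periodic} if all its elements are, and \emph{locally finite} if all its
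finitely generated subsemigroups are finite. In a commutative semigroup $S$,
the \emph{$\HH$-class} of $a$ is the set of all $a'$ with $a'S^1=aS^1$.

\begin{defi}[Ordered Monoid]
An \emph{ordered commutative monoid} is a commutative monoid with a partial
order such that $x\leq y$ implies $xz\leq yz$. We call such an order
\emph{compatible}.
\end{defi}

If $1\leq x^n$ in an ordered commutative monoid, then $y\leq yx^{kn}$ for all
$y$ and all $k\geq 0$. We use this without further comment.

\subsection{Power Semigroups of Periodic Groups}

\begin{defi}[Power Semigroup]
The \emph{power semigroup} $\PP(G)$ of a group $G$ is the set of its nonempty
subsets, with the product $AB=\{gh \mid g\in A,\ h\in B\}$.
\end{defi}

The next definition lets us treat several classes of periodic groups together.

\begin{defi}[$E$-group]
A set $E$ of positive integers is \emph{admissible} if it contains an integer
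greater than $1$ and is closed under divisors and least common multiples. An
\emph{$E$-group} is a group in which every element has finite order belonging
to $E$.
\end{defi}

If $E$ contains all positive integers, the $E$-groups are the periodic groups.
Other choices give the $p$-groups for a prime $p$, or the groups of exponent
dividing a fixed $e\geq 2$. Direct sums of abelian $E$-groups, and unions of
chains of abelian $E$-groups, are abelian $E$-groups.

\begin{lem}\label{lem:translate}
Let $G$ be a periodic group and let $A,X,B\in\PP(G)$.
\begin{enumerate}
\item If $h\in G$ and $Ah\subseteq A$, then $Ah=A$.
\item If $AXB=A$, then $AX=Ag$ for every $g\in X$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $n$ be the order of $h$. Then
$A=Ah^n\subseteq Ah^{n-1}\subseteq\dots\subseteq Ah\subseteq A$.
For (2), fix $h\in B$. Each $g\in X$ satisfies $Agh\subseteq A$, so
$Ag=Ah^{-1}$ by (1). Hence the sets $Ag$ with $g\in X$ are all equal, and their
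union is $AX$.
\end{proof}

\section{Commutative Semigroups of Subsets}
\label{sec:commutative}

We first isolate a necessary condition for embeddability
(\secref{sub:return}). We then prove a representation theorem for ordered
monoids (\secref{sub:representation}) and deduce that the condition is
sufficient (\secref{sub:criterion}). Throughout the section, $E$ is an
admissible set.

\subsection{Return Exponents}
\label{sub:return}

\begin{defi}[Return Exponent]\label{def:return}
Let $S$ be a commutative semigroup and let $x\in S$. An integer $n\geq 1$ is a
\emph{return exponent} of $x$ if, for all $a\in S$ and $b\in S^1$,
\[ axb=a \quad\Longrightarrow\quad ax^n=a . \]
\end{defi}

In other words, whenever the step from $a$ to $ax$ can be undone at all, $n$
such steps lead back to $a$. The integer $n$ may depend on $x$, but not on $a$.

\begin{prop}\label{prop:necessary}
Let $G$ be an $E$-group, not necessarily abelian, and let $S$ be a commutative
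subsemigroup of $\PP(G)$. Then every element of $S$ has a return exponent
in~$E$.
\end{prop}
\begin{proof}
Let $X\in S$, and let $n\in E$ be the order of some element of $X$. Then
$1\in X^n$. We show that $n$ is a return exponent of $X$. The implication in
Definition~\ref{def:return} is trivial for $b=1$, so suppose that $AXB=A$ with
$A,B\in S$. Since $X$ and $B$ commute, we have $AX^nB^n=A$. Choose $h\in B^n$.
Then
\[ Ah\subseteq AX^nh\subseteq AX^nB^n=A . \]
By Lemma~\ref{lem:translate}(1), these inclusions are equalities. Cancelling
$h$ in $Ah=AX^nh$ gives $A=AX^n$.
\end{proof}

\subsection{The Representation of Ordered Monoids}
\label{sub:representation}

The main step towards the converse is the following theorem.

\begin{thm}[Representation]\label{th:representation}
Let $M$ be an ordered commutative monoid such that, for each $x\in M$, there is
$n\in E$ with $1\leq x^n$. Then there are an abelian $E$-group $G$, of
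cardinality at most $\max(|M|,\aleph_0)$, and a map $\Phi\colon M\to\PP(G)$
such that, for all $x,y\in M$,
\[ \Phi(xy)=\Phi(x)\Phi(y)
   \qquad\text{and}\qquad
   x\leq y \iff \Phi(x)\subseteq\Phi(y). \]
\end{thm}

We fix such an $M$ and put $\kappa=\max(|M|,\aleph_0)$. We build the relation
``$g\in\Phi(x)$'' in stages, using one definition and two lemmas.

\begin{defi}[Approximation]
An \emph{approximation} is a pair $(G,R)$, where $G$ is an abelian $E$-group
with $|G|\leq\kappa$, and $R$ is a submonoid of $G\times M$ which is
\emph{upward closed}: if $(g,x)\in R$ and $x\leq y$, then $(g,y)\in R$. An
approximation $(G',R')$ \emph{extends} $(G,R)$ if $G$ is a subgroup of $G'$ and
\[ R'\cap(G\times M)=R. \]
\end{defi}

The first lemma provides group elements that tell the elements of $M$ apart.
In both proofs, a \emph{family of exponents} is a family of nonnegative
integers, all but finitely many of which are zero.

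\begin{lem}\label{lem:separate}
There are an approximation $(G_0,R_0)$ and elements $g_x\in G_0$, for $x\in M$,
such that $(g_x,y)\in R_0$ if and only if $x\leq y$.
\end{lem}
\begin{proof}
For each $z\in M$, choose $n_z\in E$ with $1\leq z^{n_z}$. Since $E$ is
admissible, we may replace $n_z$ by a multiple and assume that $n_z\geq 2$. Let
$G_0=\bigoplus_{z\in M}\langle g_z\rangle$, where $g_z$ has order $n_z$. Let
$R_0$ consist of the pairs
\[ \Bigl(\prod_z g_z^{i_z},\ y\Bigr)
   \qquad\text{with}\qquad \prod_z z^{i_z}\leq y, \]
where $(i_z)$ ranges over the families of exponents. Then $(G_0,R_0)$ is an
approximation, and $x\leq y$ implies $(g_x,y)\in R_0$.

Conversely, suppose that $(i_z)$ witnesses $(g_x,y)\in R_0$. For $z\neq x$, the
exponent $i_z$ is a multiple of $n_z$, so $1\leq z^{i_z}$. Also
$i_x\equiv 1\pmod{n_x}$. As $n_x\geq 2$, this means that $i_x=1+kn_x$ with
$k\geq 0$, so $x\leq x^{i_x}$. Hence $x\leq\prod_z z^{i_z}\leq y$.
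\end{proof}

The second lemma supplies missing factorisations, without adding any pair over
the old group.

\begin{lem}\label{lem:split}
Every approximation $(G,R)$ has an extension $(G',R')$ with the following
property. Whenever $a,b\in M$ and $(g,ab)\in R$, there are $u,v\in G'$ with
$g=uv$, $(u,a)\in R'$ and $(v,b)\in R'$.
\end{lem}
\begin{proof}
Let $T$ be the set of triples $t=(h_t,a_t,b_t)\in G\times M\times M$ with
$(h_t,a_tb_t)\in R$. Note that $|T|\leq\kappa$. Since $E$ is closed under least
common multiples, we can choose for each $t$ an integer $n_t\in E$ such that
\begin{equation}\label{eq:order}
  h_t^{n_t}=1,\qquad 1\leq a_t^{n_t},\qquad 1\leq b_t^{n_t}.
\end{equation}
Let $G'=G\oplus\bigoplus_{t\in T}\langle u_t\rangle$, where $u_t$ has order
$n_t$, and put $v_t=h_tu_t^{-1}$. Let $R'$ consist of the pairs
\begin{equation}\label{eq:pairs}
  \Bigl(g\prod_t u_t^{i_t}v_t^{j_t},\ y\Bigr)
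  \qquad\text{with}\qquad
  (g,x)\in R,\quad x\prod_t a_t^{i_t}b_t^{j_t}\leq y,
\end{equation}
where $(i_t)$ and $(j_t)$ are families of exponents. Then $(G',R')$ is an
approximation and $R\subseteq R'$. Moreover, $(u_t,a_t)$ and $(v_t,b_t)$ lie in
$R'$, and $u_tv_t=h_t$. This gives the required factorisations.

It remains to show that $R'\cap(G\times M)\subseteq R$. Consider a pair
$(g',y)$ of the form \eqref{eq:pairs} with $g'\in G$. Since
\[ g'=g\prod_t h_t^{j_t}\prod_t u_t^{i_t-j_t}, \]
we have $i_t\equiv j_t\pmod{n_t}$ for every $t$. Put $m_t=\min(i_t,j_t)$. Both
$i_t-m_t$ and $j_t-m_t$ are nonnegative multiples of $n_t$, so
\eqref{eq:order} gives
\[ h_t^{j_t}=h_t^{m_t}
   \qquad\text{and}\qquad
   (a_tb_t)^{m_t}\leq a_t^{i_t}b_t^{j_t}. \]
The pair
\[ (g,x)\prod_t(h_t,a_tb_t)^{m_t}
   =\Bigl(g',\ x\prod_t(a_tb_t)^{m_t}\Bigr) \]
lies in the submonoid $R$, and its second component is at most $y$. Since $R$
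is upward closed, $(g',y)\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:representation}]
Start with $(G_0,R_0)$ from Lemma~\ref{lem:separate}, and obtain
$(G_{k+1},R_{k+1})$ from $(G_k,R_k)$ by Lemma~\ref{lem:split}. Put
$G=\bigcup_kG_k$ and $R=\bigcup_kR_k$. Then $(G,R)$ is an approximation that
extends $(G_0,R_0)$. Define
\[ \Phi(x)=\{g\in G\mid (g,x)\in R\}. \]
This set is nonempty, because it contains $g_x$.

As $R$ is a submonoid, $\Phi(x)\Phi(y)\subseteq\Phi(xy)$. Conversely, if
$g\in\Phi(xy)$, then $(g,xy)\in R_k$ for some $k$. The next stage provides
$u\in\Phi(x)$ and $v\in\Phi(y)$ with $g=uv$.

If $x\leq y$, then $\Phi(x)\subseteq\Phi(y)$, because $R$ is upward closed.
Conversely, if $\Phi(x)\subseteq\Phi(y)$, then $(g_x,y)$ lies in
$R\cap(G_0\times M)=R_0$, and so $x\leq y$.
\end{proof}

\subsection{The Embedding Criterion}
\label{sub:criterion}

We can now solve Problem 5.5 of \cite{notebook} for commutative semigroups.

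\begin{thm}[Embedding Criterion]\label{th:criterion}
Let $S$ be a commutative semigroup and let $E$ be an admissible set. The
following are equivalent:
\begin{enumerate}
\item\label{cond:abelian} $S$ embeds in $\PP(G)$ for some abelian $E$-group
  $G$;
\item\label{cond:any} $S$ embeds in $\PP(G)$ for some $E$-group $G$;
\item\label{cond:return} every element of $S$ has a return exponent in $E$;
\item\label{cond:order} $S^1$ has a compatible partial order such that, for
  each $x\in S^1$, there is $n\in E$ with $1\leq x^n$.
\end{enumerate}
In this case, the group in \eqref{cond:abelian} can be chosen with
$|G|\leq\max(|S|,\aleph_0)$.
\end{thm}
\begin{proof}
We show that each condition implies the next, cyclically.

$(1\Rightarrow 2)$: This is trivial.

$(2\Rightarrow 3)$: This is Proposition~\ref{prop:necessary}.

$(3\Rightarrow 4)$: Choose a return exponent $n(x)\in E$ for each $x\in S$. Let
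$Q$ be the submonoid of $S^1$ generated by the elements $x^{n(x)}$, and define
$a\leq b$ to mean $b\in aQ$. This relation is reflexive, transitive and
compatible with multiplication, and $1\leq x^{n(x)}$ for all $x\in S$.

To prove antisymmetry, suppose that $b=aq$ and $a=bq'$ with $q,q'\in Q$. If
$a=1$, then $b=1$, because $S$ is an ideal of $S^1$. Suppose that $a\in S$, and
write $q=x_1^{n(x_1)}\cdots x_k^{n(x_k)}$ with $k\geq0$. For each $i$, the
equation $a=aqq'$ has the form $a=ax_ic_i$ with $c_i\in S^1$. Hence
$ax_i^{n(x_i)}=a$ for each $i$, and therefore $b=aq=a$.

$(4\Rightarrow 1)$: Apply Theorem~\ref{th:representation} to $M=S^1$. The
homomorphism $\Phi$ reflects a partial order, so it is injective. Its
restriction to $S$ is the required embedding, and the bound on $|G|$ holds.
\end{proof}

In particular, nonabelian periodic groups yield no commutative semigroups of
subsets beyond those that abelian periodic groups already yield.

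\section{Examples of Embeddable Semigroups}
\label{sec:examples}

Condition \eqref{cond:return} of Theorem~\ref{th:criterion} is the easiest one
to check. We apply it to three classes of semigroups.

\subsection{Periodic Semigroups}

The following corollary answers Problem 5.3 of \cite{notebook}. It also
identifies the element orders that the group needs.

\begin{cor}\label{cor:periodic}
Every periodic commutative semigroup $S$ embeds in the power semigroup of a
periodic abelian group. More precisely, for admissible $E$, it embeds in the
power semigroup of an abelian $E$-group if and only if every subgroup of $S$ is
an $E$-group.
\end{cor}
\begin{proof}
Suppose that the subgroups of $S$ are $E$-groups. Let $x\in S$ have period $r$,
say $x^{m+r}=x^m$. Then $r\in E$, since $S$ has a cyclic subgroup of order $r$.
If $axb=a$, then $a=ax^mb^m$, and so
\[ ax^r=ax^{m+r}b^m=ax^mb^m=a . \]
Thus $r$ is a return exponent of $x$, and Theorem~\ref{th:criterion} applies.
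Taking for $E$ the set of all positive integers gives the first assertion.

Conversely, suppose that $S$ has such an embedding. Let $x$ lie in a subgroup
of $S$ with identity $f$, and let $n\in E$ be a return exponent of $x$. From
$fxx^{-1}=f$ we get $x^n=fx^n=f$. So the order of $x$ divides $n$ and belongs
to $E$.
\end{proof}

\subsection{Groups of Fixed Exponent}

For groups of a fixed exponent, the criterion becomes a single quasi-identity.

\begin{cor}\label{cor:exponent}
Let $e\geq 2$. A commutative semigroup embeds in the power semigroup of an
abelian group of exponent dividing $e$ if and only if it satisfies
\[ \forall a,x,b\quad (axb=a\ \Longrightarrow\ ax^e=a). \]
\end{cor}
\begin{proof}
Take for $E$ the set of divisors of $e$. A multiple of a return exponent is a
return exponent, so condition \eqref{cond:return} says that $e$ is a return
exponent of every element. The case $b=1$ of Definition~\ref{def:return} always
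holds.
\end{proof}

\begin{exa}
Suppose that all $\HH$-classes of a commutative semigroup are singletons. Then
$axb=a$ implies $ax=a$. Hence, for every prime $p$, the semigroup embeds in the
semigroup of nonempty subsets of a vector space over $\mathbb{F}_p$ under
addition of sets. This applies to semilattices, to commutative nilsemigroups,
to free commutative semigroups and to the positive real numbers under addition.
\end{exa}

\subsection{Finitely Generated Semigroups}

In a finitely generated semigroup, the uniformity required in
Definition~\ref{def:return} is automatic.

\begin{prop}\label{prop:fg}
For a finitely generated commutative semigroup $S$, the following are
equivalent:
\begin{enumerate}
\item $S$ embeds in the power semigroup of a periodic abelian group;
\item every $\HH$-class of $S$ is finite;
\item for all $a,x\in S$ with $a\in axS^1$, there is $n\geq 1$ with $ax^n=a$.
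\end{enumerate}
\end{prop}
\begin{proof}
Let $x_1,\dots,x_k$ generate $S$.

$(1\Rightarrow 2)$: By Theorem~\ref{th:criterion}, each $x_i$ has a return
exponent $n_i$. Let $a'=a\prod_ix_i^{e_i}$ lie in the $\HH$-class of $a$. If
$e_i>0$, then $a\in a'S^1\subseteq ax_iS^1$, so $ax_i^{n_i}=a$. We may
therefore reduce each $e_i$ modulo $n_i$ without changing $a'$. So the class
has at most $n_1\cdots n_k$ elements.

$(2\Rightarrow 3)$: Let $a=axb$. Then $a=ax^mb^m$ for every $m$, so all the
elements $ax^m$ lie in the $\HH$-class of $a$. Thus $ax^{m+n}=ax^m$ for some
$m,n\geq 1$. Multiplying by $b^m$ gives $ax^n=a$.

$(3\Rightarrow 1)$: Fix $x\in S$ and put $I=\{a\in S\mid a\in axS^1\}$. Then
$IS^1\subseteq I$. Dickson's lemma \cite{dickson} states that every subset of
$\N^k$ has finitely many minimal elements in the componentwise order. Apply it
to the preimage of $I$ under the surjection $\N^k\to S^1$ given by the
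generators. We obtain $a_1,\dots,a_l\in I$, with $l\geq0$, such that
$I=a_1S^1\cup\dots\cup a_lS^1$. By (3), and by taking a common multiple, there
is $n\geq1$ with $a_jx^n=a_j$ for all $j$. Then $ax^n=a$ for all $a\in I$. So
$n$ is a return exponent of $x$, and Theorem~\ref{th:criterion} applies.
\end{proof}

\section{Embeddability Is Not a Local Property}
\label{sec:local}

We turn to Problem 5.4 of \cite{notebook} and give two counterexamples. The
first is commutative, and the second is locally finite. By
Corollary~\ref{cor:periodic}, no counterexample has both properties.

\subsection{A Commutative Counterexample}

\begin{exa}\label{ex:commutative}
Consider the following subsemigroup of $\PP(\Z)$, written additively:
\[ S=\bigl\{\{k\}\mid k\geq 1\bigr\}\cup\{i+n\Z\mid i\in\Z,\ n\geq 1\}. \]
Let $S'$ be a finitely generated subsemigroup. The modulus of any coset in $S'$
divides the modulus of one of the generators, so $S'$ contains only finitely
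many cosets $i+n\Z$. Each $\{k\}$ in $S'$ is alone in its $\HH$-class. Hence
all $\HH$-classes of $S'$ are finite, and $S'$ embeds in the power semigroup of
a periodic abelian group by Proposition~\ref{prop:fg}.

On the other hand, $n\Z+\{1\}+(-1+n\Z)=n\Z$ for every $n\geq1$. A return
exponent $m$ of $\{1\}$ in $S$ would satisfy $m+n\Z=n\Z$ for every $n$, which
is impossible. By Theorem~\ref{th:criterion}, $S$ embeds in the power semigroup
of no periodic group.
\end{exa}

For commutative semigroups, locality is restored if finitely generated
subsemigroups are replaced by countable ones.

\begin{cor}\label{cor:countable}
A commutative semigroup $S$ embeds in the power semigroup of a periodic group
if and only if each of its countable subsemigroups does.
\end{cor}
\begin{proof}
Suppose that $S$ has no such embedding. By Theorem~\ref{th:criterion}, some
$x\in S$ has no return exponent. For each $n\geq1$, choose $a_n,b_n\in S$ with
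$a_nxb_n=a_n$ and $a_nx^n\neq a_n$. Together with $x$, these elements generate
a countable subsemigroup in which $x$ has no return exponent. So this
subsemigroup has no such embedding either. The other direction is trivial.
\end{proof}

\subsection{A Locally Finite Counterexample}

The obstruction in Example~\ref{ex:commutative} comes from a nonperiodic
element of the semigroup. In the next example the semigroup is periodic. It
has two elements whose images, under any embedding, must contain group elements
$g$ and $h$ such that $hg^{-1}$ has infinite order.

\begin{thm}[Failure of Locality]\label{th:nonlocal}
There is a countable locally finite semigroup $S$ such that:
\begin{enumerate}
\item every finitely generated subsemigroup of $S$ embeds in the power
  semigroup of a finite group;
\item $S$ embeds in the power semigroup of no periodic group.
\end{enumerate}
\end{thm}

We construct $S$ as a semigroup of subsets of the group
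$\Gamma=\Z^2\rtimes\langle\sigma\rangle$, written multiplicatively. Here
$\sigma^2=1$, and conjugation by $\sigma$ exchanges the two coordinates. Let
$c=(1,0)\in\Z^2$. For $n\geq 0$, consider the subgroups
\[ H_n=n\Z\times\Z
   \qquad\text{and}\qquad
   H_n'=\Z\times n\Z=\sigma H_n\sigma . \]
For $N\geq 1$, let $C_N$ be the set of all cosets $H_n\gamma$ and $H_n'\gamma$,
where $\gamma\in\Gamma$ and $n$ is a positive divisor of $N$. Finally, put
\[ X=H_0\sigma,\qquad Y=H_0c\sigma,\qquad
   S_N=C_N\cup\{X,Y\},\qquad S=\bigcup_{N\geq 1}S_N . \]

\begin{lem}\label{lem:finite}
Each $S_N$ is a finite subsemigroup of $\PP(\Gamma)$, and it embeds in the
power semigroup of a finite group.
\end{lem}
\begin{proof}
For $n\geq 1$, the subgroups $H_n$ and $H_n'$ have finite index in $\Gamma$.
So $S_N$ is finite.

Let $\mathcal L$ be the set of subgroups $H_n$ and $H_n'$ such that $n=0$ or
$n$ divides $N$. It is closed under conjugation in $\Gamma$. Every element of
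$S_N$ has the form $L\gamma$ with $L\in\mathcal L$, and
\[ (L_1\gamma_1)(L_2\gamma_2)
   =L_1\,(\gamma_1L_2\gamma_1^{-1})\,\gamma_1\gamma_2 . \]
Moreover, for all $m,n\geq 0$,
\[ H_mH_n=H_{\gcd(m,n)},\qquad
   H_m'H_n'=H'_{\gcd(m,n)},\qquad
   H_mH_n'=H_n'H_m=\Z^2=H_1 . \]
So a product of two elements of $S_N$ lies in $C_N$ if at least one factor
does. If both factors belong to $\{X,Y\}$, then $L_1=H_0$ and
$\gamma_1L_2\gamma_1^{-1}=H_0'$. In that case the product is a coset of $H_1$,
and again lies in $C_N$. Thus $S_N$ is a subsemigroup.

The subgroup $K=2N\Z\times 2N\Z$ is normal and has finite index in $\Gamma$.
Taking images gives a homomorphism $\PP(\Gamma)\to\PP(\Gamma/K)$, under which
$A$ and $B$ are identified exactly when $KA=KB$. Now $KA=A$ for every
$A\in C_N$, while
\[ KX=H_{2N}\sigma \qquad\text{and}\qquad KY=H_{2N}c\sigma . \]
These two cosets are distinct, because $c\notin H_{2N}$. Neither lies in $C_N$,
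because a right coset determines its subgroup. So the homomorphism is injective
on $S_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonlocal}]
We have $S_N\subseteq S_{N'}$ whenever $N$ divides $N'$. Hence every finite
subset of $S$ lies in some $S_N$. By Lemma~\ref{lem:finite}, $S$ is a countable
locally finite semigroup and (1) holds.

For (2), let $G$ be a periodic group and let $\varphi\colon S\to\PP(G)$ be any
homomorphism. We show that $\varphi$ is not injective. Choose $g\in\varphi(X)$
and $h\in\varphi(Y)$, let $m$ be the order of $hg^{-1}$, and fix $n>m$. Consider
the following elements of $C_n$:
\[ A_i=H_nc^i\quad(i\in\Z),\qquad
   B=\sigma H_n=H_n'\sigma,\qquad
   D=\sigma H_nc^{-1}=H_n'\sigma c^{-1}. \]
Since $H_0\subseteq H_n$ and $\Z^2$ is abelian, we have $A_iX=H_nc^i\sigma$ and
$A_iY=H_nc^{i+1}\sigma$. It follows that
\[ A_iXB=A_i,\qquad A_iYD=A_i,\qquad A_iY=A_{i+1}X . \]

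Put $U_i=\varphi(A_i)$. Apply $\varphi$ to the first two equations and use
Lemma~\ref{lem:translate}(2). This gives $U_i\varphi(X)=U_ig$ and
$U_i\varphi(Y)=U_ih$ for all $i$. The third equation then gives
$U_ih=U_{i+1}g$, that is,
\[ U_{i+1}=U_i\,hg^{-1}. \]
Consequently $U_m=U_0(hg^{-1})^m=U_0$. But $A_m\neq A_0$, because $0<m<n$.
\end{proof}

\section{Conclusion and Future Work}

A commutative semigroup can be represented by subsets of a periodic group
exactly when each of its elements has a return exponent
(Theorem~\ref{th:criterion}). This condition holds in every periodic
commutative semigroup (Corollary~\ref{cor:periodic}). For groups of a fixed
exponent it reduces to one quasi-identity (Corollary~\ref{cor:exponent}).
Without a bound on the exponent, embeddability cannot be tested on finitely
generated subsemigroups, even among commutative semigroups
(Example~\ref{ex:commutative}) or among locally finite ones
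(Theorem~\ref{th:nonlocal}).

The main task that we leave open is the noncommutative case of Problem 5.5 of
\cite{notebook}. Commutativity is used in Lemma~\ref{lem:split} to pair each
occurrence of $u_t$ with one of $v_t$. It also ensures that generators of
finite order generate a periodic group. Theorem~\ref{th:nonlocal} shows that a
general criterion must take account of quotients such as $hg^{-1}$, and not
only of products. It would also be interesting to know whether
Corollary~\ref{cor:countable} holds for arbitrary semigroups.

\end{document}
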